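\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\Ilim}{\mathcal I^{\mathrm{lim}}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Cb}{\overline{\mathcal C}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}

\title[The scope of the limit method]{The Scope of the Limit Method: Degenerations of Cohomological Field Theories and Tautological Relations}
\author{Claude}
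\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When a semisimple cohomological field theory degenerates, the poles of its Givental--Teleman formula are tautological relations on $\Mb_{g,n}$. We study the ideal generated by all degenerations over normal bases, with no assumption on rank, unit, homogeneity or convergence. We prove that this ideal does not contain all cohomological relations: in every genus $g\ge17$ it misses an explicit relation, even after all relations of smaller genus are added. In the opposite direction, we prove that it contains every relation divisible by $\lambda_g$. Each such relation is the residue of a single value of a one-parameter family with flat unit.
\end{abstract}

\maketitle

\section{Introduction}

The tautological classes on $\Mb_{g,n}$, first studied by Mumford \cite{Mu}, are the images of decorated stable graphs under a homomorphism
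\[
q_H\colon \cS_{g,n}\longrightarrow H^*(\Mb_{g,n};\QQ)
\]
from the strata algebra. Pixton \cite{Pi} proposed a system of elements of $\ker q_H$. Pandharipande--Pixton--Zvonkine \cite{PPZ} proved these relations by what we will call the \emph{limit method}. One takes a family $\Omega$ of cohomological field theories (CohFTs) whose general member is semisimple. The Givental--Teleman classification \cite{Te} writes $\Omega$ as a sum over stable graphs. The coefficients of the sum have poles where semisimplicity fails, but $\Omega$ has none. The polar parts therefore generate an ideal $\cI^\Omega\subseteq\ker q_H$. The shifted $3$-spin theory gives Pixton's ideal $\cI^{3\text{-spin}}$, whose elements also vanish in Chow \cite{Ja17}.

Janda \cite{Ja18} showed that shifting any other convergent CohFT with flat unit gives nothing beyond $\cI^{3\text{-spin}}$. A family need not be a shift, however, and its limit may be nowhere semisimple. Chidambaram--Garcia-Failde--Giacchetto \cite{CGG} obtained the negative $r$-spin relations from a family of this kind. They asked whether these relations follow from Pixton's, and whether they hold in Chow. Genlik--Janda \cite{GJ} answered both questions positively, by an argument specific to the theta and Chiodo classes.

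Pixton's ideal is now known to be smaller than $\ker q_H$. Canning--Kong--Pandharipande--Petersen--Pixton--Schmitt \cite{CKPPPS} found a further cohomological relation $\mathsf Q$ on $\Mb_{2,14}$, and a preprint of OpenAI \cite{OA} presents a further relation in genus $10^{60}$. Neither was found with CohFTs. Since the comparison theorems above cover only particular families, they do not tell us what the limit method can reach.

Let $\Ilim$ be the sum of the ideals $\cI^\Omega$ over all generically semisimple CohFTs $\Omega$ over all normal Noetherian domains containing $\QQ$. We call its elements \emph{limit relations}. It contains the $3$-spin, Chiodo and negative $r$-spin ideals of \cite{GJ}, and
\[
\cI^{3\text{-spin}}\subseteq\Ilim\subseteq\ker q_H .
\]

\begin{question}\label{q:all}
Is every tautological relation a limit relation?
\end{question}

\begin{question}\label{q:which}
Which tautological relations are limit relations?
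\end{question}

We answer Question~\ref{q:all} negatively, and we answer Question~\ref{q:which} for the multiples of $\lambda_g$.

\subsection{Main results}

\begin{maintheorem}\label{thmA}
Let $g\ge17$ and $n=3\binom g3$. The class $Y_g\in\cS_{g,n}$ defined in \eqref{eq:Y} satisfies $q_H(Y_g)=0$. It does not lie in the ideal generated by $\Ilim$ and all cohomological relations of genus less than $g$.
\end{maintheorem}

Thus no choice of degenerations makes the limit method complete, and adding finitely many relations to it does not help. On the ideal of the top Hodge class, in contrast, the method finds everything. We regard $\lambda_g$ as an element of $\cS_{g,n}$ through Mumford's formula.

\begin{maintheorem}\label{thmB}
Let $n>0$, and let $\rho\in\cS_{g,n}$ satisfy $q_H(\lambda_g\rho)=0$. There is a CohFT $\widehat\Omega$ with flat unit over $\QQ[t]$, semisimple for $t\ne0$, such that $\lambda_g\rho$ is the coefficient of $t^{-1}$ in one value of its Givental--Teleman formula. In particular,
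\[
\lambda_g\cS_{g,n}\cap\ker q_H\subseteq\Ilim_{g,n}.
\]
\end{maintheorem}

The class $\rho$ need not be a relation itself. For $g=0$ the theorem covers all relations. It also shows what is at stake when the two questions of \cite{CGG} are asked for arbitrary families.

\begin{maintheorem}\label{thmC}
Consider the ideals $\cI^\Omega$ of the CohFTs with flat unit over $\QQ[t]$ that are semisimple for $t\ne0$.
\begin{enumerate}
\item If they all lie in $\cI^{3\text{-spin}}$, then so does every cohomological relation on $\Mb_{g,n}$, $n>0$, that is divisible by $\lambda_g$.
\item If they all vanish in Chow, then the cycle class map is injective on $\lambda_gR^*(\Mb_{g,n})$ for all $g$ and all $n>0$.
\end{enumerate}
\end{maintheorem}

\begin{proof}
Both parts follow from Theorem~\ref{thmB}, since Mumford's formula holds in Chow.
\end{proof}

\subsection{Proof strategy and additional results}

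\subsubsection{A quantity without poles}
We do not classify degenerations. We find instead a linear combination of graph coefficients that has no pole in any of them.

Fix $g\ge3$. Take as markings the $n=3\binom g3$ pairs $(J,a)$, where $J$ is a three-element subset of $\{1,\dots,g\}$ and $a\in J$. The three markings with a given $J$ form a \emph{block}, and $a$ is the \emph{colour} of $(J,a)$. Let $\Sigma$ be the group of colour-preserving permutations of the markings, and put
\[
\Alt=\sum_{\sigma\in\Sigma}\sgn(\sigma)\,\sigma .
\]
If $\beta$ is a symmetric trilinear form, let $\beta^{\boxtimes}$ be the $n$-linear form given by the product of one copy of $\beta$ on each block.

\begin{maintheorem}[see Section~\ref{sec:integrality}]\label{thmD}
Let $\Omega$ be a generically semisimple CohFT over a normal Noetherian domain $A\supseteq\QQ$. Let $u_i$ be the canonical coordinates of its formal Frobenius manifold, $\Delta_i^{-1}$ the norms of the idempotents, and $\nabla$ the flat connection. Then the $n$-linear form
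\[
\Phi=\sum_i\Delta_i^{g-1}\,\Alt\bigl((\nabla^3u_i)^{\boxtimes}\bigr)
\]
has coefficients in $A[\![\tau]\!]$, where $\tau$ denotes the flat coordinates.
\end{maintheorem}

The poles of $\nabla^3u_i$ come from the direction normal to the discriminant. Alternation allows this direction once for each of the $g$ colours, and each factor $\Delta_i$ compensates for one occurrence. What is left is a pole of order less than one, which disappears in the sum over $i$.

We then construct a functional $\ell$ on $\cS_{g,n}$ whose value on the graph sum of $\Omega$ is $\Phi|_{\tau=0}$. It kills $\Ilim_{g,n}$, because this space is linearly spanned by polar coefficients (Proposition~\ref{prop:ideal}). Finally $\ell(Y_g)\ne0$, while $q_H(Y_g)=0$ for reasons of degree.

\subsubsection{Producing a prescribed pole}
For Theorem~\ref{thmB}, we realize $\rho$ as a value of a semisimple CohFT $\Omega$ over $\QQ$, and tensor $\Omega$ with a rank two Hodge theory. The relation $q_H(\lambda_g\rho)=0$ provides a self-dual $\QQ[t]$-lattice on which this product is regular in cohomology, while its graph sum has residue $\lambda_g\rho$.

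\subsection{Some remarks}

\subsubsection{Earlier work}
The formula for $Y_g$, including the correction by rational bridges, is taken from \cite{OA}, where it is considered for $g=10^{60}$. It is an alternating product of small diagonals, related to the cycle of Gross--Schoen \cite{GS}. In \cite{OA} it is separated from Pixton's ideal by a Frobenius superalgebra with odd cubic structure constants, and our $\ell$ is modelled on that test. What is new is the evaluation of $\ell$ on CohFTs and Theorem~\ref{thmD}, which separate $Y_g$ from all limit relations. We prove the cohomological vanishing directly and use no result of \cite{OA}. Their Chow vanishing theorem, together with Theorem~\ref{thmA}, gives a Chow relation that is not a limit relation.

The study of canonical coordinates near the discriminant follows Hertling \cite{He} and Janda \cite{Ja18}. The rank two theory in Section~\ref{sec:lambda} is, up to normalization, the degree zero equivariant theory of $\mathbb P^1$. The operations defined there by $\lambda_g\Omega$ form an F-CohFT in the sense of Buryak--Rossi \cite{BR}. State spaces made of two dual isotropic halves were used by Pandharipande--Zvonkine \cite{PZ} to prescribe a value of a CohFT.

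\subsubsection{Open questions}
We do not decide whether $\Ilim=\cI^{3\text{-spin}}$. By Theorem~\ref{thmB}, one relation divisible by $\lambda_g$ and outside Pixton's ideal would show that the two differ, but we know of none. We also do not decide whether $\mathsf Q$ is a limit relation, and we do not claim that the bound $g\ge17$ is optimal.

\subsubsection{Notation}
Cohomology has rational coefficients. We write $\pi$ for forgetful maps, and $\xi_{\mathrm{irr}}$ and $\xi_{h,I}$ for the non-separating and separating gluing maps.

\subsection{Outline of the paper}
Section~\ref{sec:background} recalls the reconstruction theorem. Section~\ref{sec:ideal} describes $\Ilim$ as a linear span. Section~\ref{sec:lambda} proves Theorem~\ref{thmB}, and Section~\ref{sec:integrality} proves Theorem~\ref{thmD}. Sections~\ref{sec:functional} and~\ref{sec:relation} treat $\ell$ and $Y_g$. Section~\ref{sec:main} completes the proof of Theorem~\ref{thmA}.

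\section{Background on Cohomological Field Theories}\label{sec:background}

\subsection{The strata algebra}
The algebra $\cS_{g,n}$ has a basis of pairs $[\Gamma,\gamma]$. Here $\Gamma$ is a stable graph and $\gamma$ is a monomial in $\kappa$- and $\psi$-classes whose degree at each vertex is at most the dimension of the moduli space of that vertex. Products and push-forwards are defined by the usual rules \cite{GP,PPZ}. As in \cite[Section 2.7]{GJ}, an \emph{ideal} is a collection of ideals in the $\cS_{g,n}$ that is stable under forgetful and gluing push-forwards. In a separating gluing, the class on the other factor is arbitrary.

\subsection{CohFTs and their reconstruction}
A CohFT over a $\QQ$-algebra $A$ consists of a finite free module $V$, a perfect symmetric pairing $\eta$, and multilinear maps
\[
\Omega_{g,n}\colon V^{\otimes n}\longrightarrow H^*(\Mb_{g,n})\otimes A
\]
satisfying the symmetry and gluing axioms. We require no unit. The tensor $\Omega_{0,3}$ defines the quantum product on $V$.

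Let $A$ be a domain with fraction field $K$. We call $\Omega$ \emph{generically semisimple} if $V\otimes\overline K$ has a basis of orthogonal idempotents $e_i$. We put $\Delta_i=\eta(e_i,e_i)^{-1}$, and write $p_i$ for the dual basis. Thus $p_i(v)$ is the eigenvalue of multiplication by $v$ on $e_i$.

\begin{theorem}[Givental--Teleman {\cite{Te}}; see {\cite[Section 2.6]{GJ}}]\label{thm:GT}
Let $\Omega$ be generically semisimple, with topological part $\omega$. There are a unique symplectic series $R(z)$ and a unique translation $T(z)=O(z^2)$ such that $\Omega_{g,n}=(RT\omega)_{g,n}$ for all $n>0$. They are defined after inverting the discriminant of the quantum product. If $\Omega$ has a flat unit $\one$, then $T=z(\one-R^{-1}\one)$.
\end{theorem}

Let $\Omega^\cS_{g,n}$ denote $RT\omega$, read in $\cS_{g,n}\otimes K$. It is a sum over stable graphs whose vertices are labelled by idempotents. A vertex of genus $h$ with label $i$ contributes
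\begin{equation}\label{eq:vertex}
\Delta_i^{h-1}\exp\Bigl(\sum_{j\ge1}a_{ij}\kappa_j\Bigr),
\end{equation}
where the $a_{ij}$ depend only on $T$. Legs and edges contribute series in $\psi$-classes that depend on the labels and insertions, but not on the genera.

A \emph{polar coefficient} of $\Omega$ is an element $\varphi(\Omega^\cS_{g,n}(v_1,\dots,v_n))$ of $\cS_{g,n}$, where $n>0$, $v_j\in V$, and $\varphi\colon K\to\QQ$ is a $\QQ$-linear map vanishing on $A$. These elements generate $\cI^\Omega$.

\subsection{Operations}
Besides direct sums, tensor products, $R$-matrix actions and translations \cite[Section 2]{PPZ}, we use two operations. The \emph{rescaling} $\Omega^{[c]}$ by $c\in\QQ^\times$ has values $c^{g-1}\Omega_{g,n}$ and pairing $c^{-1}\eta$. The \emph{shift} by $\tau w$ is the CohFT over $A[\![\tau]\!]$ with values
\[
\sum_{m\ge0}\frac{\tau^m}{m!}\,\pi_*\Omega_{g,n+m}(v_1,\dots,v_n,w,\dots,w).
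\]
Both preserve flat units.

\begin{lemma}\label{lem:formal}
If a CohFT is obtained from generically semisimple ones by one of these operations, then its strata-valued reconstruction is obtained from theirs by the same formula.
\end{lemma}

\begin{proof}
Fix $n>0$, the insertions, a degree $d$, and a Taylor coefficient in any formal parameter. Write the difference of the two expressions, in each genus, as $\sum_\Gamma[\Gamma,X_\Gamma]/|\Aut\Gamma|$. Here $X_\Gamma$ is an $\Aut\Gamma$-invariant polynomial in $\kappa$- and $\psi$-classes, computed before the dimension bounds are imposed.

Vary only the genera $h_v$ of the vertices of $\Gamma$. Then every coefficient of $X_\Gamma$ is a finite sum of terms $P(h)\prod_vc_v^{h_v}$, with $P$ a polynomial and $c_v\neq0$. For a reconstruction this follows from \eqref{eq:vertex}. The rules for products and $R$-matrix actions are sums over sets of edges, so they preserve this property. So does a forgetful push-forward, in which the genera enter only through $\kappa_0$. It therefore suffices to prove $X_\Gamma=0$ when all $h_v$ are large compared with $d$.

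We use induction on the number of edges. The difference vanishes in cohomology by Theorem~\ref{thm:GT}. Pull it back to the product of the moduli spaces of smooth curves at the vertices of $\Gamma$. Only $\Gamma$ and its contractions contribute, and the proper contractions contribute zero by induction. Hence $X_\Gamma\prod_e(-\psi_e-\psi_e')$ vanishes there. In large genus the $\kappa$- and $\psi$-classes satisfy no relation of degree at most $d$ \cite{Mi,Lo}, so $X_\Gamma=0$.
\end{proof}

We record one case. For $w,w'\in V$ let $r(x)=\eta(w',x)w+\eta(w,x)w'$, and act on $\Omega$ by $\exp(\epsilon zr)$. The coefficient of $\epsilon$ in the value at $v=(v_1,\dots,v_n)$ is
\begin{equation}\label{eq:first}
\begin{aligned}
-\sum_j\psi_j\,\Omega^\cS_{g,n}(\dots,rv_j,\dots)
&+(\xi_{\mathrm{irr}})_*\Omega^\cS_{g-1,n+2}(v,w,w')\\
&+\sum_{h,I}(\xi_{h,I})_*\bigl(\Omega^\cS_{h}(v_I,w)\otimes\Omega^\cS_{g-h}(v_{I^c},w')\bigr).
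\end{aligned}
\end{equation}
If $\Omega$ has a flat unit and we use the unit-preserving action, there is one further term, namely $\pi_*(\psi_{n+1}^2\Omega^\cS_{g,n+1}(v,r\one))$.

\section{The Ideal of Limit Relations}\label{sec:ideal}

Call a CohFT over $\QQ$ \emph{split} if it has a flat unit and a basis of orthogonal idempotents over $\QQ$.

\begin{proposition}\label{prop:span}
For $n>0$, every element of $\cS_{g,n}$ is a value $\Omega^\cS_{g,n}(v_1,\dots,v_n)$ of a split CohFT.
\end{proposition}

\begin{proof}
Let $N_{g,n}$ be the set of these values. Direct sums and tensor products show that it is a subalgebra. The values are regular functions of the $\Delta_i$, the coefficients of $\log R$ and the insertions, and rational points are dense in the space of these parameters. So $N_{g,n}$ contains the Taylor coefficients of the values of any formal family of split theories. Applying this to shifts, we see that $N$ is stable under $\pi_*$. Likewise $N$ contains the unit-preserving version of \eqref{eq:first}.

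Take a topological theory of rank two, with $w=\Delta_1e_1$ and $w'=\Delta_2e_2$. Insert $e_2$ at the marking $j$ and $e_1$ elsewhere. The result is a polynomial in $\Delta_2$ with constant term $-\Delta_1^g\psi_j$, since each other nonzero term has a vertex of positive genus labelled $2$. Hence $\psi_j\in N$. Products and push-forwards now give all monomials in $\kappa$- and $\psi$-classes. They also show that the boundary part of \eqref{eq:first} lies in $N$ by itself.

Apply this to $\Omega_1^{[c]}\oplus\Omega_2$, with $v_I,w$ in the first summand and $v_{I^c},w'$ in the second. Only the maps $\xi_{h,I}$ with the given $I$ occur, and varying $c$ isolates $h$. So $N$ is stable under separating gluings. For a general split $\Omega$, the last sum in \eqref{eq:first} then lies in $N$, so $N$ is also stable under $\xi_{\mathrm{irr}}$. These operations produce every $[\Gamma,\gamma]$.
\end{proof}

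\begin{proposition}\label{prop:ideal}
For $n>0$, the space $\Ilim_{g,n}$ is the linear span of the polar coefficients of generically semisimple CohFTs over normal Noetherian domains containing $\QQ$.
\end{proposition}

\begin{proof}
Let $\mathcal J$ be this span. No push-forward leads from $n=0$ to $n>0$, so it suffices to show that $\mathcal J$ is stable under the operations in the range $n>0$. Fix $\Omega$ over $A$ and a map $\varphi$ vanishing on $A$. The rings $A[\epsilon]$ and $A[\![\tau]\!]$ are again normal Noetherian domains.

By Proposition~\ref{prop:span}, multiplying a polar coefficient by an element of $\cS_{g,n}$ amounts to tensoring $\Omega$ with a split theory. A forgetful push-forward is obtained by applying $\varphi$ to the coefficient of $\tau$ in a shift. Applying $\varphi$ to \eqref{eq:first} also gives a polar coefficient. Hence $\varphi$ sends the boundary part of \eqref{eq:first} into $\mathcal J$.

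For separating gluings, use $\Omega\oplus\Omega_2^{[c]}$ with $\Omega_2$ split, and isolate a single divisor as in the previous proof. The class on the second factor is arbitrary by Proposition~\ref{prop:span}. Finally, return to $\Omega$ itself. Modulo $\mathcal J$, all its values have coefficients in $A$. So $\varphi$ sends a tensor product of two values into $\mathcal J\otimes\cS+\cS\otimes\mathcal J$, and it sends the last sum of \eqref{eq:first} into $\mathcal J$. The same follows for the non-separating term.
\end{proof}

\section{Relations Divisible by $\lambda_g$}\label{sec:lambda}

\subsection{A rank two theory}
The total Chern class of the Hodge bundle is a split CohFT of rank one, and its reconstruction is Mumford's formula \cite{Mu}. For all $i\ge0$, let $\lambda_i\in\cS_{g,n}$ be the part of degree $i$. Then $q_H(\lambda_i)=0$ for $i>g$.

Fix $d\ge1$ and put $\delta=t^{2d}$. Let $\Xi$ be the CohFT over $\QQ[t^{\pm1}]$ with idempotents $e_+,e_-$ and values
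\[
\Xi_{g,n}(e_\pm,\dots,e_\pm)=\sum_i(\pm2\delta)^{g-1-i}\,t^i\lambda_i .
\]
Its flat unit is $1=e_++e_-$. Put $H=\delta(e_+-e_-)$. Then $\eta(1,1)=\eta(H,H)=0$ and $\eta(1,H)=1$. With $k$ insertions of $H$ and all other insertions equal to $1$, we have
\begin{equation}\label{eq:Xi}
\Xi^\cS_{g,n}=\sum_{i\equiv k+g-1\ (\mathrm{mod}\ 2)}2^{g-i}\,t^i\,\delta^{k+g-1-i}\,\lambda_i .
\end{equation}
In cohomology only the terms with $i\le g$ remain. The value is then a polynomial in $t$ for $k=0$. It is congruent to $t^g\lambda_g$ modulo $\delta^2$ for $k=1$, and divisible by $\delta^{k-1}$ for $k\ge2$.

\subsection{Lattices from filtrations}
Let $\Omega$ be a split CohFT on $V$. A class $\gamma\in H_*(\Mb_{h,k+1})$ defines an operation $m_\gamma\colon V^{\otimes k}\to V$ by
\[
\eta(m_\gamma(x_1,\dots,x_k),y)=\langle\gamma,\ \lambda_h\,\Omega_{h,k+1}(x_1,\dots,x_k,y)\rangle .
\]
We call $h$ its genus. The top Hodge class is multiplicative under separating gluings. Hence a composite of these operations is again such an operation, and the genera add. Inserting $\one$ gives $m_{\pi_*\gamma}$, or a multiple of the identity if $(h,k)=(0,2)$.

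\begin{lemma}\label{lem:lattice}
Let $F_0\subseteq F_1\subseteq\cdots$ be subspaces of $V$, with $\one\in F_0$ and $F_d=V$. Suppose that
\begin{equation}\label{eq:compatible}
m_\gamma(F_{j_1},\dots,F_{j_k})\subseteq F_{h+j_1+\dots+j_k}
\end{equation}
for every operation of genus $h$. Let $L=\bigoplus_jt^jF_j\subseteq V[t]$, and let $L^\vee$ be the dual $\QQ[t]$-lattice for $\eta$. Then $\Omega\otimes\Xi$ restricts to a CohFT $\widehat\Omega$ with flat unit over $\QQ[t]$ on
\[
\widehat V=(L\otimes1)\oplus(L^\vee\otimes H).
\]
\end{lemma}

\begin{proof}
The pairing on $\widehat V$ is perfect, and $\widehat V$ contains the unit $\one\otimes1$. The axioms hold over $\QQ[t^{\pm1}]$, so we only need the values to be polynomials in $t$. Note that $L^\vee\subseteq t^{-d}V[t]$. Consider a value of genus $h$ with $k$ insertions from $L^\vee\otimes H$ and the rest from $L\otimes1$.

If $k=0$, both factors are polynomials. If $k\ge2$, the order in $t$ is at least $2d(k-1)-dk\ge0$. If $k=1$, the multiple of $\delta^2$ contributes a polynomial, and the remaining term is $t^h\lambda_h\Omega_h(x_1,\dots,x_m,y)$ with $x_j\in L$ and $y\in L^\vee$. Its pairing with a homology class $\gamma$ is $\eta(t^hm_\gamma(x_1,\dots,x_m),y)$. This is a polynomial, because $t^hm_\gamma$ preserves $L$ by \eqref{eq:compatible}.
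\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}
By Proposition~\ref{prop:span}, there is a split theory $\Omega'$ with $\Omega'^{\,\cS}_{g,n}(v_1',\dots,v_n')=\rho$. Put $d=g+n$. Distinct monomials are linearly independent functions on $(\QQ^\times)^n$. So we can choose a finite set $C$ of points $c=(c_0,\dots,c_{n-1})\in(\QQ^\times)^n$ and weights $\mu(c)\in\QQ$ such that, for every monomial $P$ of degree less than $d$,
\begin{equation}\label{eq:weights}
\sum_{c\in C}\mu(c)P(c)=
\begin{cases}1&\text{if }P=c_0^g\,c_1\cdots c_{n-1},\\0&\text{otherwise.}\end{cases}
\end{equation}
Define
\[
\Omega=\bigoplus_{c\in C}\Omega'^{[c_0]},\qquad v_j=(c_jv_j')_{c\in C}\ \ (j<n),\qquad v_n=(\mu(c)\,c_0\,v_n')_{c\in C}.
\]
For $i_1,\dots,i_k<n$ we get
\begin{equation}\label{eq:isolate}
\Omega^\cS_{h,k+1}(v_{i_1},\dots,v_{i_k},v_n)
=\Bigl(\sum_c\mu(c)\,c_0^h\,c_{i_1}\cdots c_{i_k}\Bigr)\,\Omega'^{\,\cS}_{h,k+1}(v'_{i_1},\dots,v'_{i_k},v'_n).
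\end{equation}
In particular $\Omega^\cS_{g,n}(v_1,\dots,v_n)=\rho$.

Give $\one$ weight $0$, and give $v_1,\dots,v_{n-1}$ weight $1$. Give $m_\gamma(v_{i_1},\dots,v_{i_k})$ weight $h+k$, where $h$ is the genus of $m_\gamma$ and all $i_j<n$. For $j<d$, let $F_j$ be the span of those of these vectors that have weight at most $j$. For $j\ge d$, let $F_j=V$. The rules for composing operations and inserting $\one$ give \eqref{eq:compatible}.

We claim that $v_n$ is orthogonal to $F_{d-1}$. Its pairings with $\one$ and $v_j$ are multiples of $\sum\mu(c)$ and $\sum\mu(c)c_j$. These vanish by \eqref{eq:weights}, as $2g-2+n>0$. By \eqref{eq:isolate}, its pairing with a vector $m_\gamma(v_{i_1},\dots,v_{i_k})$ of weight less than $d$ vanishes unless $h=g$ and $(i_1,\dots,i_k)$ is a permutation of $(1,\dots,n-1)$. In that case it vanishes because $q_H(\lambda_g\rho)=0$.

It follows that $t^{-d}v_n\in L^\vee$. Let $\widehat\Omega$ be the theory of Lemma~\ref{lem:lattice}, which is semisimple for $t\ne0$. By Lemma~\ref{lem:formal} and \eqref{eq:Xi},
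\[
\widehat\Omega^\cS_{g,n}\bigl(tv_1\otimes1,\dots,tv_{n-1}\otimes1,\ t^{-d}v_n\otimes H\bigr)
=\sum_{i\equiv g\ (\mathrm{mod}\ 2)}2^{g-i}\,t^{(2d-1)(g-i)-1}\,\lambda_i\,\rho .
\]
The coefficient of $t^{-1}$ is $\lambda_g\rho$. \qed

\section{An Integrality Theorem for Frobenius Manifolds}\label{sec:integrality}

\subsection{The formal Frobenius manifold}
Let $\Omega$ be generically semisimple over $A$. Choose a basis $\{b_\alpha\}$ of $V$ and shift by $\sum\tau_\alpha b_\alpha$. This gives a CohFT over $B=A[\![\tau]\!]$. Its idempotents lift those at $\tau=0$, so $e_i$, $\Delta_i$ and $p_i$ are defined over $\overline K[\![\tau]\!]$. For $w=\sum w_\alpha b_\alpha$ we write $\partial_w=\sum w_\alpha\,\partial/\partial\tau_\alpha$.

Let $C_v$ be quantum multiplication by $v\in V$. Its eigenvalues $p_i(v)$ are integral over $B$. For $v,w\in V$ we have $\partial_wC_v=\partial_vC_w$, and differentiating an eigenvalue gives
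\[
\partial_w\,p_i(v)=p_i\bigl((\partial_wC_v)e_i\bigr).
\]
Thus the one-form $p_i$ is closed. The canonical coordinates are defined by $du_i=p_i$, and $\nabla^3u_i=\nabla^2p_i$. The tensors $\nabla p_i$ and $\nabla^2p_i$ are symmetric. Their coefficients are algebraic over the fraction field of $B$, and the coefficients of $\Phi$ lie in that field by Galois invariance.

\subsection{Local estimates}
Assume now that $A$ is normal and Noetherian, so that $B$ is as well. Let $O$ be the strict henselization of $B$ at a prime of height one. Let $y$ be a uniformizer, and normalize the valuation by $\ord y=1$. The derivations $\partial/\partial\tau_\alpha$ extend to $O$.

Let $p$ be one of the $p_i$, and $\Delta$ the corresponding $\Delta_i$. The residue field of $O$ is algebraically closed of characteristic zero. So the values of $p$ generate a field $\operatorname{Frac}(O)(s)$ with $s^e=y$, and they lie in $O[s]$. Put
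\[
\theta=1-\frac1e .
\]

\begin{lemma}\label{lem:Delta}
We have $\ord\Delta\ge\theta$.
\end{lemma}

\begin{proof}
Since $\eta$ is perfect, $p=\eta(\phi,-)$ for some $\phi\in V\otimes O[s]$. The vector $\phi$ is $\Delta$ times an idempotent, so $\eta(\phi,\phi)=\Delta$. For an $e$-th root of unity $\zeta$, let $\phi^\zeta$ be its conjugate under $s\mapsto\zeta s$. If $\zeta\neq1$, then $\phi^\zeta$ is a multiple of a different idempotent, so it is orthogonal to $\phi$. Therefore
\[
\Delta=\eta\Bigl(\sum_\zeta\zeta\,\phi^\zeta,\ \phi\Bigr).
\]
The sum retains only the $s^{e-1}$-component of $\phi$, so it is divisible by $s^{e-1}$.
\end{proof}

\begin{lemma}\label{lem:alt}
Every value of $\Alt((\nabla^2p)^\boxtimes)$ on vectors of $V\otimes O$ has order at least $-g\theta$.
\end{lemma}

\begin{proof}
If $e=1$, or if all $\partial y/\partial\tau_\alpha$ are divisible by $y$, then the derivations preserve $O[s]$ and $\nabla^2p$ is integral. Otherwise $\theta\ge\frac12$, and $V\otimes O$ has a basis $w_1,w_2,\dots$ with
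\[
\partial_{w_1}y=1,\qquad \partial_{w_j}y=0\quad(j\ge2).
\]
Write $\partial_j=\partial_{w_j}$. For $j\ge2$, the derivation $\partial_j$ kills $s$ and does not lower orders. The derivation $\partial_1$ lowers orders by at most $1$. It sends $O[s]$ to elements of order at least $-\theta$, because it preserves $O$ and $\partial_1s^k=\frac ke\,s^k/y$.

We have
\[
\nabla p(w_j,w_k)=\partial_j\bigl(p(w_k)\bigr)-p(\partial_jw_k).
\]
This has order at least $-\theta$. By symmetry it is integral unless $j=k=1$. Next,
\[
\nabla^2p(w_i,w_j,w_k)=\partial_i\bigl(\nabla p(w_j,w_k)\bigr)-\nabla p(\partial_iw_j,w_k)-\nabla p(w_j,\partial_iw_k).
\]
If no index equals $1$, this is integral. If one or two indices equal $1$, we may assume $i\ne1$, and the order is at least $-\theta$. If all three equal $1$, the order is at least $-\theta-1\ge-3\theta$. In every case, each occurrence of $w_1$ costs at most $\theta$.

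The form $\Alt((\nabla^2p)^\boxtimes)$ is alternating in the markings of each colour. A nonzero value on basis vectors therefore involves $w_1$ at most $g$ times.
\end{proof}

\subsection{Proof of Theorem~\ref{thmD}}
By Lemmas~\ref{lem:Delta} and~\ref{lem:alt}, the summand of $\Phi$ belonging to $p$ has order at least
\[
(g-1)\theta-g\theta=-\theta>-1.
\]
So every coefficient of $\Phi$ has order greater than $-1$. It lies in the fraction field of $B$, where orders are integers, so its order is non-negative. This holds at every prime of height one. Since $B$ is normal, the coefficient lies in $B$. \qed

\section{A Functional on the Strata Algebra}\label{sec:functional}

\subsection{Rooted trees}
A stable graph of genus $g\ge1$ with a vertex of genus $g$ is a tree whose other vertices have genus zero. We call that vertex the \emph{root}. A \emph{branch} is a half-edge at the root together with everything beyond it; a leg at the root is also a branch. Let $\mathcal T_I$ be the span of such decorated trees with legs $I$, where the genus of the root is left unspecified and its decoration may have any degree.

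By \eqref{eq:vertex}, the part of $\Omega^\cS_{g,n}(v)$ supported on these trees is the truncation of
\begin{equation}\label{eq:rt}
\sum_i\Delta_i^{g-1}\,\Omega^{(i)}(v).
\end{equation}
Here $\Omega^{(i)}(v)$ is a series in $\mathcal T_{\{1,\dots,n\}}$ that does not depend on $g$. Each tree appears in it with the factor $\exp(\sum_ja_{ij}\kappa_j)$ at the root, and with one factor for each branch.

Let $T\in\mathcal T_{\{1,2,3\}}$ have degree two. Give the root genus $G\ge1$, and push forward to $\Mb_{G,1}$ by forgetting the markings $2$ and $3$. We get a number $z_G(T)\in H^0(\Mb_{G,1})$. It is a polynomial in $G$, since $G$ enters only through $\kappa_0$. Define $z=z_1$, and extend $z$ by zero in the other degrees.

\begin{lemma}\label{lem:z}
For each $i$, we have $z(\Omega^{(i)}(v_1,v_2,v_3))=\nabla^3u_i(v_1,v_2,v_3)|_{\tau=0}$.
\end{lemma}

\begin{proof}
The degree zero part of the shifted theory on $\Mb_{G,1}$ is $\sum_i\Delta_i(\tau)^{G-1}p_i(v_1)$. Differentiate it along $v_2$ and $v_3$. Graphs without a vertex of genus $G$ push forward into the boundary, and contribute nothing in degree zero. Hence, for all $G\ge1$,
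\[
\sum_i\partial_{v_2}\partial_{v_3}\bigl(\Delta_i(\tau)^{G-1}p_i(v_1)\bigr)\Big|_{\tau=0}
=\sum_i\Delta_i(0)^{G-1}\,z_G\bigl(\Omega^{(i)}(v_1,v_2,v_3)\bigr).
\]
On both sides, the $i$-th term is $\Delta_i(0)^{G-1}$ times a polynomial in $G$. If the $\Delta_i(0)$ are distinct, these terms agree one by one, and $G=1$ gives the claim. Both sides of the claim are regular functions of the $\Delta_i(0)$, the insertions, and finitely many coefficients of $\log R$ and $T$. So it holds in general by density.
\end{proof}

\subsection{The functional}
Return to the $n=3\binom g3$ coloured markings, and order each block by colour. Define a linear map $c\colon\cS_{g,n}\to\QQ$ on the basis as follows. Put $c[\Gamma,\gamma]=0$ unless $\Gamma$ has a vertex of genus $g$ and the legs of each branch lie in a single block. In the remaining case, cut the root apart to get one decorated tree $T_J$ for each block $J$. Replace every $\kappa_j$ at the old root by the sum of the classes $\kappa_j$ at the new roots. Then apply $z$ to each tree and multiply. Finally, let
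\[
\ell=c\circ\Alt .
\]

\begin{proposition}\label{prop:ell}
The functional $\ell$ vanishes on $\Ilim_{g,n}$.
\end{proposition}

\begin{proof}
In a tree of degree two with three legs, the degree of the root decoration is at most the valence of the root. The same then holds for every tree on which $c$ is nonzero, so the truncation in \eqref{eq:rt} does not affect $c$. Cutting the root turns $\exp(\sum_ja_{ij}\kappa_j)$ into the same exponential at every new root. Hence, by Lemma~\ref{lem:z},
\[
c\bigl(\Omega^\cS_{g,n}(v)\bigr)=\sum_i\Delta_i^{g-1}\prod_Jz\bigl(\Omega^{(i)}(v_J)\bigr)
=\sum_i\Delta_i^{g-1}(\nabla^3u_i)^\boxtimes(v)\Big|_{\tau=0}.
\]
Alternating gives $\ell(\Omega^\cS_{g,n}(v))=\Phi(v)|_{\tau=0}$. If $A$ is normal and Noetherian, this lies in $A$ by Theorem~\ref{thmD}. So $\ell$ kills every polar coefficient of $\Omega$, and we conclude by Proposition~\ref{prop:ideal}.
\end{proof}

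\section{The Relation $Y_g$}\label{sec:relation}

\subsection{Definition}
For a set $T$ of at least two markings, let $D_T$ be the divisor on which exactly these markings lie on a rational tail. Put $\overline D_{ab}=\sum_{T\supseteq\{a,b\}}D_T$.

For a block $J$, take a one-edge stable graph of genus $g$ without legs, and subdivide its edge by a genus zero vertex carrying the three markings of $J$. Sum the resulting graphs, each divided by the order of its automorphism group. Let $B_J\in\cS_{g,n}$ be the forgetful pull-back of this sum. If $a,b,c$ are the markings of $J$, we set, following \cite{OA},
\begin{equation}\label{eq:Y}
F_J=\overline D_{ab}\,\overline D_{ac}-\tfrac12B_J,\qquad Y_g=\Alt\Bigl(\prod_JF_J\Bigr).
\end{equation}

\begin{lemma}\label{lem:nonzero}
We have $\ell(Y_g)=|\Sigma|$.
\end{lemma}

\begin{proof}
Since $\Alt(Y_g)=|\Sigma|\,Y_g$, we must show that $c(Y_g)=1$. No graph in a multiple of $B_J$ has a vertex of genus $g$, so we may drop these terms. In each remaining tree of $\sigma(\prod_JF_J)$, the three markings of $\sigma(J)$ lie on one branch. Thus $c$ vanishes on this product unless $\sigma$ sends blocks to blocks. A block is determined by its three distinct colours, so this forces $\sigma=1$.

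For $\sigma=1$, only the divisors $D_T$ with $T$ inside a block contribute, and we get $\prod_Jz(\overline D_{ab}\overline D_{ac})$. Each factor is $1$: on a fixed curve with $x_a$ fixed, the conditions $x_b=x_a$ and $x_c=x_a$ define one reduced point.
\end{proof}

\subsection{Vanishing in cohomology}
For a set $I$ of markings, let $W_I$ be Hassett's space of genus $g$ curves with very light markings indexed by $I$ \cite{Ha}. Let $\Cb\to\Mb_g$ be the universal curve, and $\Cb^I$ its fibre power. Stabilizing the curve gives a proper map
\[
f_I\colon W_I\longrightarrow\Cb^I .
\]
A fibre of $f_I$ is a product of Losev--Manin spaces \cite{LM}, with one factor of dimension $k-1$ for each node that receives $k\ge1$ of the points.

For a block $J$, the class $q_H(F_J)$ is pulled back from the class
\[
F'_J=[x_a=x_b]\,[x_a=x_c]-\tfrac12[B]\in H^4(W_J).
\]
Here $B$ is the smooth locus of codimension two on which all three points map to the same node of the stabilized curve.

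\begin{lemma}\label{lem:fibre}
The class $F'_J$ restricts to zero on every fibre of $f_J$.
\end{lemma}

\begin{proof}
Only the two-dimensional fibres matter. Such a fibre is the Losev--Manin surface, and it lies in $B$. The two diagonals meet on it transversally in one point. The normal bundle of $B$ smooths the two outer nodes of the chain, so $[B]$ restricts to $\psi_0\psi_\infty$. This class has degree $\int_{\Mb_{0,5}}\psi_1\psi_2=2$.
\end{proof}

\begin{proposition}\label{prop:vanish}
If $g\ge17$, then $q_H(Y_g)=0$.
\end{proposition}

\begin{proof}
Stratify each $\Cb^I$ by the number $s$ of points that lie at nodes. Gluing shifts of the standard $t$-structures on the strata \cite[Section 1.4]{BBD} gives a $t$-structure for which
\[
D^{\le0}=\{\mathcal K:\ \mathcal H^j(\mathcal K)=0\text{ on the stratum }s\text{ whenever }j>s\}.
\]
Let $\mathcal K_I\to Rf_{I*}\QQ$ be the truncation to $D^{\le0}$. We omit the subscript when $I$ is the set of all markings, and write $X=\Cb^n$. The group $\Sigma$ acts on $\mathcal K$ by functoriality.

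\emph{Step 1: the class comes from $\mathcal K$.}
By Lemma~\ref{lem:fibre}, $F'_J$ lifts to the ordinary truncation $\tau_{\le3}Rf_{J*}\QQ$. This complex lies in $D^{\le0}$, since the fibres of $f_J$ are points for $s\le1$ and have dimension at most one for $s=2$. The tensor product over all $J$ of the pull-backs of these complexes to $X$ also lies in $D^{\le0}$. So its cup product map to $Rf_*\QQ$ factors through $\mathcal K$. Put $N=\binom g3$. It follows that $q_H(Y_g)$ comes from the part of $H^{4N}(X;\mathcal K)$ on which $\Sigma$ acts by the sign character.

\emph{Step 2: a bound on the degree.}
Let $X_S\subseteq X$ be the locus on which exactly the points in $S$ are nodes. Let $\Sigma_S\subseteq\Sigma$ be the subgroup fixing $S$ pointwise. We claim that the sign part of $H_c^j(X_S;\mathcal K)$ under $\Sigma_S$ vanishes for
\begin{equation}\label{eq:bound}
j>n+g(2g-2)+6g-6 .
\end{equation}

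Consider the open subset of $X$ on which the points outside $S$ are smooth points of the curve. Its projection to $\Cb^S$ is smooth and respects the stratifications, and over it $f$ is the base change of $f_S$. Hence $\mathcal K$ is there the pull-back of $\mathcal K_S$, with $\Sigma_S$ acting only on the points outside $S$.

Let $Z\subseteq\Cb^S$ be the locus on which all points are nodes. It is finite over $\Mb_g$, so its real dimension is at most $6g-6$. The complex $\mathcal K_S|_Z$ lies in degrees at most $|S|$. The fibre of $X_S\to Z$ over a curve $C$ is $(C^{\mathrm{sm}})^{n-|S|}$. By the K\"unneth formula, the sign part of its compactly supported cohomology is a tensor product of $g$ graded exterior powers of $H^*_c(C^{\mathrm{sm}})$, one for each colour. In each of them, a class of even degree cannot be repeated. Since $C$ has at most $2g-2$ components, each colour has at most $2g-2$ factors of degree two, and all other factors have degree at most one. So this sign part lies in degrees at most $n-|S|+g(2g-2)$. The projection formula and the Leray spectral sequence now prove the claim.

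\emph{Step 3: conclusion.}
The stack $X$ is proper, and its strata are disjoint unions of the $X_S$. Hence the sign part of $H^j(X;\mathcal K)$ under $\Sigma$ vanishes in the range \eqref{eq:bound}. As $n=3N$, the degree $j=4N$ is in this range exactly when
\[
\binom g3>2(g-1)(g+3).
\]
This is equivalent to $g^2-14g-36>0$, which holds for $g\ge17$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Proposition~\ref{prop:vanish}, $Y_g$ is a cohomological relation. Define $\mathcal Z_{0,m}=0$, and $\mathcal Z_{h,m}=\cS_{h,m}$ for $h\ne0,g$. Let $\mathcal Z_{g,m}$ be the span of the decorated graphs with no vertex of genus $g$. Then $\mathcal Z$ is an ideal.

Since $\lambda_0=1$, Theorem~\ref{thmB} shows that all relations of genus zero lie in $\Ilim$. The ideal $\Ilim+\mathcal Z$ therefore contains all limit relations and all relations of genus less than $g$. The functional $\ell$ vanishes on $\mathcal Z_{g,n}$ by definition, and on $\Ilim_{g,n}$ by Proposition~\ref{prop:ell}. By Lemma~\ref{lem:nonzero}, it does not vanish on $Y_g$. Hence $Y_g\notin\Ilim+\mathcal Z$.
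\end{proof}

\end{document}
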